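\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{openproblem}[lemma]{Open problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cc}{\operatorname{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
\LARGE Henneberg moves and the number of realizations of rigid graphs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For general edge lengths, a rigid graph has finitely many complex realizations up to congruence.
A 1-extension in dimension $d$ replaces an edge by a new vertex of degree $d+1$.
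Jackson and Owen conjectured that in the plane this move strictly increases the number of realizations if the edge is not redundant, and does not increase it otherwise.
We prove both statements.
For a non-redundant edge we express the new number of realizations as the degree of a curve of inverse Cayley--Menger matrices.
We deduce that in dimension $d$ the move multiplies the number of realizations by at least $2/d$, and we construct minimally rigid graphs for which the factor is $O(1/\sqrt d)$.

\textbf{MSC Class:} 52C25, 14N10, 14H05
\end{abstract}

\tableofcontents

\section{Introduction}

All minimally rigid graphs in the plane are built from a triangle by two operations, the Henneberg moves.
The first adds a vertex of degree two and doubles the number of realizations.
Our subject is the effect of the second move, which is called a ``1-extension''.
We begin informally and postpone the definitions to \S\ref{sec:main}.

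\textbf{Warm up example.}
Let $\cH$ be the triangle with vertices $1,2,3$.
Given its edge lengths, it has one realization up to congruence.
We delete the edge $\{1,2\}$ and obtain a linkage whose angle at vertex $3$ can vary.
Next we join a new vertex $0$ to the vertices $1,2,3$.
The resulting graph $\cG$ consists of two triangles with a common edge, so it has two realizations.

If $\cH$ is a larger rigid graph, then it is not clear how to compare the two numbers.
The classical proof that $\cG$ is rigid places vertex $0$ on the line through the vertices $1$ and $2$.
This extends one realization of $\cH$.
The other realizations need not extend, since they may give the wrong length to the edge $\{0,3\}$.
We shall instead compare degrees of functions on the configuration curve of the intermediate linkage.

\textbf{Main result.}
An edge of a rigid graph is ``redundant'' if the graph stays rigid without it.
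Jackson and Owen \cite[Section~8]{JO} conjectured that a planar 1-extension on a non-redundant edge strictly increases the number of complex realizations, and that a 1-extension on a redundant edge never increases it.
Theorem~\ref{thm:JO} confirms both conjectures for all rigid graphs.
It follows from Theorem~\ref{thm:bounds}, which contains quantitative bounds, including one for every dimension.
Theorem~\ref{thm:drop} shows that the bound must depend on the dimension: a single move can remove all but an arbitrarily small fraction of the realizations.

\textbf{State of the art: the plane.}
Numbers of realizations were bounded in \cite{BS}, and they can be computed with the algorithm in \cite{Capco}.
The factors produced by Henneberg moves were studied experimentally in \cite{GKT,Gra}.
A 1-extension can produce a factor smaller than two.
For minimally rigid graphs in which vertex $3$ is adjacent to $1$ or $2$, the factor is at least two.
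This follows from the classes of calligraphs in \cite[Theorem~1 and Corollary~1]{GEL}.
To our knowledge, the strict increase was open when no such assumption is made.

\textbf{State of the art: higher dimensions.}
We refer to \cite{DG} for the foundations.
Bounds for vertex splitting and results on special 1-extensions are proved in \cite{DNS}.
In dimension three, the computations in \cite{GKT} already include moves that lower the number of realizations.
Connelly \cite{Con} showed that 1-extensions preserve his stress condition for global rigidity, which is a precursor of our statement on redundant edges.

\textbf{Theoretical context.}
Counting realizations on a linkage with one degree of freedom, after subtracting the contribution of base points at infinity, is the method of \cite{GEL}.
We apply it to three arbitrary vertices, and we record the base points by means of heights on function fields.
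Our examples in high dimension use the relation between complete bipartite frameworks and quadrics, which goes back to Bolker and Roth \cite{BR}.
Their points at infinity are pairs of symmetric matrices with product zero.
The dimension count for such pairs is familiar from semidefinite programming \cite{NRS}.

\textbf{Overview.}
The results are stated in \S\ref{sec:main} and illustrated in \S\ref{sec:app}.
In \S\ref{sec:height} we derive a formula for the number of realizations after a 1-extension.
In \S\ref{sec:lower} we use it to prove Theorems~\ref{thm:JO} and~\ref{thm:bounds}.
The proof of Theorem~\ref{thm:drop} in \S\ref{sec:drop} is independent of these two sections.

\section{Statements of main results and open problems}
\label{sec:main}

\subsection{Realizations and 1-extensions}

Fix $d\geq2$ and let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $\C^d$.
Our graphs are simple and have at least $d+1$ vertices.
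A \emph{realization} of a graph $\cG$ assigns a point $p_i\in\C^d$ to each vertex $i$.
We regard
\[
s_{ij}:=\ip{p_i-p_j}{p_i-p_j}
\]
as a polynomial function on the space of realizations.
Two realizations are \emph{congruent} if all $s_{ij}$ agree on them, so mirror images are identified.
A point of an irreducible variety is \emph{general} if it avoids a proper closed subset that is determined by the context.

Let $F_\cG$ be the field generated over $\C$ by all $s_{ij}$.
Let $E_\cG$ be the subfield generated by those $s_{ij}$ for which $\{i,j\}$ is an edge.
The graph is \emph{$d$-rigid} if $F_\cG/E_\cG$ is finite, and then its \emph{number of realizations} is
\[
\cc_d(\cG):=[F_\cG:E_\cG].
\]
In characteristic zero, the degree of a generically finite map is the cardinality of a general fiber.
Hence $\cc_d(\cG)$ counts the congruence classes that have the same squared edge lengths as a general realization, in agreement with \cite{JO,DG}.
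An edge $e$ of a $d$-rigid graph $\cG$ is \emph{redundant} if $\cG-e$ is $d$-rigid.
If no edge is redundant, then $\cG$ is \emph{minimally $d$-rigid}.

Let $U$ be a set of $d+1$ vertices of a graph $\cH$ that contains an edge $e$.
The \emph{1-extension} of $\cH$ on $(e,U)$ is obtained by deleting $e$ and joining a new vertex to all vertices in $U$.
This move preserves $d$-rigidity and minimal $d$-rigidity \cite{TW}.

\begin{maintheorem}
\label{thm:JO}
Let $\cG$ be the 1-extension of a $2$-rigid graph $\cH$ on $(e,U)$.
If $e$ is not redundant in $\cH$, then $\cc_2(\cG)>\cc_2(\cH)$.
If $e$ is redundant in $\cH$, then $\cc_2(\cG)\leq\cc_2(\cH)$.
\end{maintheorem}

\subsection{Quantitative bounds}

We label the vertices so that $e=\{1,2\}$ and $U=\{1,\ldots,d+1\}$, and we call the new vertex $0$.
The complete graph on $U$ is denoted by $\cK_U$, and we abbreviate
\[
E:=E_{\cH-e},\qquad F:=F_\cH.
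\]
If $e$ is not redundant, then $F/E$ has transcendence degree one.
In this case we put $\deg f:=[F:E(f)]$ if $f\in F$ is transcendental over $E$, and $\deg f:=0$ otherwise.
Thus $\deg s_{ij}$ is the number of realizations of $\cH-e+\{i,j\}$ if this graph is rigid, and zero if it is not.
In particular, $\deg s_{12}=\cc_d(\cH)$.
For $d=2$ we also need the squared cosine of the angle at vertex $3$:
\[
\theta:=\frac{(s_{13}+s_{23}-s_{12})^2}{4\,s_{13}\,s_{23}}.
\]

\begin{maintheorem}
\label{thm:bounds}
Let $\cG$ be the 1-extension of a $d$-rigid graph $\cH$ on $(e,U)$.
\begin{enumerate}[topsep=0mm,itemsep=0mm,label=P\arabic*.,ref=P\arabic*]
\item\label{P1}
If $e$ is redundant, then $\cc_d(\cG)=\cc_d(\cH\cup\cK_U)$, and this number divides $\cc_d(\cH)$.
\item\label{P2}
If $e$ is not redundant, then $\cc_d(\cG)\geq\frac2d\,\cc_d(\cH)$.
\end{enumerate}
If $d=2$ and $e$ is not redundant, then the following hold as well.
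\begin{enumerate}[topsep=0mm,itemsep=0mm,label=P\arabic*.,ref=P\arabic*,start=3]
\item\label{P3}
$\cc_2(\cG)\geq\cc_2(\cH)+\frac12\deg\theta$, and $\deg\theta>0$.
\item\label{P4}
$\cc_2(\cG)\geq\frac12(\deg s_{12}+\deg s_{13}+\deg s_{23})$.
\item\label{P5}
If $\deg s_{13}=0$ or $\deg s_{23}=0$, then $\cc_2(\cG)\geq2\cc_2(\cH)$.
\end{enumerate}
\end{maintheorem}

Now let $d\geq3$ and $m:=\binom d2$.
Starting from $\cK_U$, we perform $m$ successive 1-extensions with the same set $U$.
They delete the $m$ edges between the vertices $1,\ldots,d$, and $\{1,2\}$ is deleted last.
Let $\cH_d$ and $\cG_d$ be the graphs before and after the last move.
Both are minimally $d$-rigid.

\begin{maintheorem}
\label{thm:drop}
If $\rho$ is the largest integer with $\binom{\rho+1}{2}\leq d+1$, then
\[
\frac{\cc_d(\cG_d)}{\cc_d(\cH_d)}\leq\frac{\max(4,\rho)}{d-\rho}.
\]
The right hand side is less than $1$ for all $d\geq8$, and it is asymptotic to $\sqrt{2/d}$.
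\end{maintheorem}

\subsection{Open problems}

Let $\varphi_d$ be the infimum of $\cc_d(\cG)/\cc_d(\cH)$ over all 1-extensions on non-redundant edges.
Our results give $2/d\leq\varphi_d\leq(1+o(1))\sqrt{2/d}$, but they do not determine this constant.

\begin{openproblem}
Is $\varphi_2>1$? What is the order of magnitude of $\varphi_d$ for large $d$?
\end{openproblem}

\section{Applications of the main results}
\label{sec:app}

\subsection{Listing graphs with few realizations}

Every minimally $2$-rigid graph arises from a triangle by adding vertices of degree two and by 1-extensions \cite{TW}.
By Theorem~\ref{thm:JO}, the number of realizations increases at each step of each such construction.
We can therefore list all minimally $2$-rigid graphs with at most $k$ realizations as follows.
We start with the triangle, apply both moves in all possible ways, and discard a graph as soon as it has more than $k$ realizations.
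No graph is missed, and the procedure stops after at most $k$ rounds.

\subsection{Three examples}

In the warm up example we have $E=\C(s_{13},s_{23})$ and $F=E(s_{12})$, so that $\deg\theta=2$.
Since $\cc_2(\cH)=1$ and $\cc_2(\cG)=2$, equality holds in \ref{P3} and \ref{P5}.

Suppose that a minimally $2$-rigid graph $\cG$ has a vertex of degree three at which a 1-extension can be undone in all three ways.
By \ref{P4}, its number of realizations is at least $3/2$ times the average over the three smaller graphs.

For $d=8$ we have $\rho=3$.
The graph $\cH_8$ has $36$ vertices, and its 1-extension $\cG_8$ has at most $4/5$ times as many realizations.

\section{Numbers of realizations as heights}
\label{sec:height}

Suppose that $F/E$ is finitely generated of transcendence degree one.
A place $P$ of $F/E$ has a normalized valuation $\ord_P$, and $\deg P$ denotes the degree of its residue field over $E$.
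We put $|f|_P:=\exp(-\deg P\cdot\ord_Pf)$.
The \emph{height} of a non-zero tuple is
\[
h(f_0,\ldots,f_k):=\sum_P\log\max_i|f_i|_P.
\]
The height of a matrix or polynomial is that of its entries or coefficients.
We use two standard facts \cite[Section~1.4]{Sti}: for $f\neq0$ we have
\[
\sum_P\log|f|_P=0\qquad\text{and}\qquad h(1,f)=\deg f.
\]
The first is the \emph{product formula}.
It shows that proportional tuples have equal height.

\begin{lemma}
\label{lem:height}
Let $\Lambda=(\Lambda_1,\ldots,\Lambda_k)$ be indeterminates and let $\Phi\in F[\Lambda]$ be irreducible with $h(\Phi)>0$.
If $F'$ is the fraction field of $F[\Lambda]/(\Phi)$ and $\lambda$ is the image of $\Lambda$ in $F'$, then $[F':E(\lambda)]=h(\Phi)$.
\end{lemma}

\begin{proof}
We apply the product formula to $\Phi$ in the function field $F(\Lambda)/E(\Lambda)$.
Let $Q$ be a place of this field.

First suppose that $Q$ restricts to a place $P$ of $F/E$.
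The residues of $\Lambda_1,\ldots,\Lambda_k$ are algebraically independent over $E$, and hence over the residue field of $P$.
Thus $Q$ is the Gauss extension of $P$.
It has the same degree as $P$, and $\ord_Q\Phi$ is the least order at $P$ of a coefficient of $\Phi$.
Each $P$ occurs exactly once, so these places contribute $-h(\Phi)$ to the degree of the divisor of $\Phi$.

Now suppose that $Q$ is trivial on $F$, so that its valuation ring contains $F[\Lambda]$.
If $\ord_Q\Phi>0$, then the center of $Q$ is a prime ideal $\mathfrak p\subset F[\Lambda]$ with $\Phi\in\mathfrak p$ and $\mathfrak p\cap E[\Lambda]=0$.
Therefore $F[\Lambda]/\mathfrak p$ has transcendence degree at least $k$ over $E$, and at least $k-1$ over $F$.
This forces $\mathfrak p=(\Phi)$.
Hence $Q$ is the $\Phi$-adic place, with $\ord_Q\Phi=1$ and residue field $F'$.
The divisor of $\Phi$ has degree zero, so this place occurs and has degree $h(\Phi)$.
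\end{proof}

We return to the notation of \S\ref{sec:main}.
The \emph{Cayley--Menger matrix} of $U$ is
\[
M:=\begin{pmatrix}0&\mathbf 1^\top\\ \mathbf 1&(s_{ij})_{i,j\in U}\end{pmatrix}.
\]
It is symmetric of size $d+2$ and has zero diagonal.
It is invertible over $F$, because $d+1$ general points are affinely independent.

\begin{proposition}
\label{prp:count}
Let $\cG$ be the 1-extension of a $d$-rigid graph $\cH$ on $(e,U)$.
If $e$ is not redundant, then $\cc_d(\cG)=h(M^{-1})$.
If $e$ is redundant, then $\cc_d(\cG)=\cc_d(\cH\cup\cK_U)$.
\end{proposition}

\begin{proof}
Put $\lambda_i:=s_{0i}$ for $i\in U$, so that $E_\cG=E(\lambda)$.
The vectors $p_i-p_{d+1}$ with $1\leq i\leq d$ form a basis whose Gram matrix has entries in $F$.
For every vertex $j$ of $\cG$, the inner products of $p_j-p_{d+1}$ with this basis lie in $F(\lambda)$.
Hence $F_\cG=F(\lambda)$.

The Cayley--Menger determinant of $d+2$ points in $\C^d$ vanishes.
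By taking a Schur complement, we find that $\lambda$ is a zero of
\[
\Phi:=(1,\Lambda_1,\ldots,\Lambda_{d+1})\,M^{-1}\,(1,\Lambda_1,\ldots,\Lambda_{d+1})^\top.
\]
This polynomial is absolutely irreducible, since $M^{-1}$ has rank at least three.
The functions $\lambda_1,\ldots,\lambda_d$ are algebraically independent over $F$.
Thus $\Phi$ generates the ideal of relations of $\lambda$, both over $F$ and over its algebraic closure $\overline F$.

Suppose that $e$ is not redundant.
We have $h(\Phi)=h(M^{-1})$.
If this height were zero, then all ratios of entries of $M^{-1}$ would be algebraic over $E$.
The same would hold for $M$, which is impossible as $1$ and $s_{12}$ are among its entries.
So Lemma~\ref{lem:height} gives the first assertion.

Suppose that $e$ is redundant, so that $F/E$ is finite.
Let $F_1:=E_{\cH\cup\cK_U}$, which is the field generated over $E$ by the entries of $M$.
As $\Phi$ is absolutely irreducible and defined over $F_1$, we have $[F(\lambda):F_1(\lambda)]=[F:F_1]$.
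It remains to prove that $F_1\subset E(\lambda)$.
Let $\sigma$ be an automorphism of the algebraic closure of $F(\lambda)$ that fixes $E(\lambda)$.
The polynomial $\Phi^\sigma$ has coefficients in $\overline E=\overline F$ and vanishes at $\lambda$, so it is proportional to $\Phi$.
Therefore $M^\sigma$ is proportional to $M$, and the entries $1$ show that $M^\sigma=M$.
\end{proof}

\section{Lower bounds for the height}
\label{sec:lower}

In the next three lemmas we assume that $e$ is not redundant.
When a place is fixed, we omit it from the notation $|\cdot|_P$.

\begin{lemma}
\label{lem:jacobi}
We have $d\cdot h(M^{-1})\geq2\,h(M)$.
\end{lemma}

\begin{proof}
Fix a place and write $\|\cdot\|$ for the largest absolute value of an entry of a matrix.
Since $M$ is symmetric with zero diagonal, it has a principal $2\times2$ minor of absolute value $\|M\|^2$.
By Jacobi's identity, this minor is the product of $\det M$ and a $d\times d$ minor of $M^{-1}$.
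Hence
\[
\|M\|^2\leq|\det M|\cdot\|M^{-1}\|^d.
\]
We take logarithms, sum over all places and apply the product formula to $\det M$.
\end{proof}

Now let $d=2$.
We put $x:=s_{23}$, $y:=s_{13}$, $z:=s_{12}$ and
\[
\alpha:=\tfrac12(y+z-x),\qquad\beta:=\tfrac12(x+z-y),\qquad\gamma:=\tfrac12(x+y-z),
\]
so that $\theta=\gamma^2/(xy)$.
Expanding the Cayley--Menger determinant of four points shows that $\Phi$ is proportional to
\begin{multline*}
xyz-2(x\alpha\Lambda_1+y\beta\Lambda_2+z\gamma\Lambda_3)
+x(\Lambda_1-\Lambda_2)(\Lambda_1-\Lambda_3)\\
+y(\Lambda_2-\Lambda_1)(\Lambda_2-\Lambda_3)
+z(\Lambda_3-\Lambda_1)(\Lambda_3-\Lambda_2).
\end{multline*}
Proposition~\ref{prp:count} therefore becomes
\begin{equation}
\label{eqn:N}
\cc_2(\cG)=\sum_P\log N_P,\qquad
N_P:=\max\bigl(|x|,|y|,|z|,|x\alpha|,|y\beta|,|z\gamma|,|xyz|\bigr).
\end{equation}

\begin{lemma}
\label{lem:local}
Let $\Delta:=xy-\gamma^2$. At every place $P$ the following hold, where $N:=N_P$.
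\begin{enumerate}[topsep=0mm,itemsep=0mm,label=(\alph*)]
\item $\max(1,|z|)^2\cdot\max(|\gamma^2|,|xy|)\leq N^2$.
\item $|\Delta|\cdot\max(1,|x|)\cdot\max(1,|y|)\cdot\max(1,|z|)\leq N^2$.
\item If $|x|=1$, then $\max(1,|z|)^2\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|\gamma|\leq N$, since $\gamma$ is a linear combination of $x,y,z$.
The four products to be bounded are
\[
\gamma\cdot\gamma,\qquad x\cdot y,\qquad (z\gamma)\cdot(z\gamma),\qquad z\cdot(xyz),
\]
and each of their factors has absolute value at most $N$.

(b) One checks that $\Delta=\alpha\beta+z\gamma=\frac12(x\alpha+y\beta+z\gamma)$.
Thus $\Delta$ is symmetric in $x,y,z$ and $|\Delta|\leq N$.
This bounds $|x\Delta|$ and $|xyz\Delta|$ by $N^2$.
The identities
\[
\Delta=x\cdot y-\gamma\cdot\gamma
\qquad\text{and}\qquad
xy\Delta=(x\alpha)(y\beta)+\gamma\cdot(xyz)
\]
bound $|\Delta|$ and $|xy\Delta|$ by $N^2$.
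The other products are covered by symmetry.

(c) We have $N\geq|x|=1$.
If $|z|\leq\max(1,|y|)$, then $|z|^2\leq\max(|z|,|xyz|)\leq N$.
Otherwise $|\gamma|=|z|$, and $|z|^2=|z\gamma|\leq N$.
\end{proof}

For the strict inequality we must show that the angle at vertex $3$ moves.
We use the classical affine invariance of infinitesimal flexes.

\begin{lemma}
\label{lem:angle}
The function $\theta$ is transcendental over $E$.
\end{lemma}

\begin{proof}
A \emph{flex} at a realization $p$ is a tangent vector $u=(u_i)$ such that $\ip{p_i-p_j}{u_i-u_j}=0$ for all edges $\{i,j\}$ of $\cH-e$.
We indicate derivatives along a flex by a dot.

Assume that $\theta$ is algebraic over $E$.
By differentiating its minimal polynomial, we obtain a dense open set $\Omega$ of realizations at which $xy\gamma\Delta\neq0$ and every flex satisfies
\begin{equation}
\label{eqn:flex}
2\dot\gamma/\gamma-\dot x/x-\dot y/y=0.
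\end{equation}
Since $z$ is transcendental over $E$, a general $p\in\Omega$ has a flex $u$ with $\dot z\neq0$.

Let $A\in\operatorname{GL}_2(\C)$.
Replacing $(p_i,u_i)$ by $(Ap_i,A^{-\top}u_i)$ preserves $\ip{p_i-p_j}{u_i-u_j}$ for all pairs $i,j$.
We thus obtain a flex at $Ap$ with the same values $\dot x,\dot y,\dot\gamma$.
For general $A$ we have $Ap\in\Omega$, and the values of $(x,y,\gamma)$ at these realizations are dense in $\C^3$.
Now \eqref{eqn:flex} forces $\dot x=\dot y=\dot\gamma=0$.
Hence $\dot z=\dot x+\dot y-2\dot\gamma=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:JO} and~\ref{thm:bounds}]
Property \ref{P1} follows from Proposition~\ref{prp:count} and the inclusions $E_\cH\subset E_{\cH\cup\cK_U}\subset F$.
Property \ref{P2} follows from Proposition~\ref{prp:count} and Lemma~\ref{lem:jacobi}, because $h(M)\geq h(1,s_{12})=\cc_d(\cH)$.

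For the remaining properties we take logarithms in Lemma~\ref{lem:local}, sum over all places and use \eqref{eqn:N}.
Part (a) gives $2\deg z+\deg\theta\leq2\cc_2(\cG)$, and together with Lemma~\ref{lem:angle} this is \ref{P3}.
Part (b) and the product formula for $\Delta$ give \ref{P4}.
For \ref{P5} we may assume by symmetry that $\deg x=0$.
Then $|x|=1$ at every place, and part (c) applies.

Theorem~\ref{thm:JO} is a consequence of \ref{P1} and \ref{P3}.
\end{proof}

\section{Moves that lower the number of realizations}
\label{sec:drop}

We prove Theorem~\ref{thm:drop} by studying a curve of Gram matrices $B$.
The realizations of $\cG_d$ are counted by the poles of $B^{-1}$, and those of $\cH_d$ by the poles of one entry of $B$.
The determinant of $B$ has zeros of high order at the former points and poles of low order at the latter.
As it has equally many zeros and poles, the latter points must be more numerous.

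\subsection{The curve of Gram matrices}

The vertex $d+1$ is adjacent to all other vertices of $\cG_d$ and $\cH_d$, and we place it at the origin.
Let $q_1,\ldots,q_m$ be the positions of the added vertices.
The squared edge lengths of $\cG_d$ correspond, by an invertible linear substitution, to the data
\[
g:=\bigl(\ip{p_i}{p_i}\bigr)_{i\leq d},\qquad
\mu_j:=\bigl(\ip{q_j}{p_i}\bigr)_{i\leq d},\qquad
\nu_j:=\ip{q_j}{q_j}\qquad(1\leq j\leq m).
\]
For $\cH_d$, the pair $(\mu_m,\nu_m)$ is replaced by $t:=\ip{p_1}{p_2}$.
Both graphs are minimally rigid.
Hence these data may be chosen as general complex numbers, and then the Gram matrix $B$ of $p_1,\ldots,p_d$ is invertible in every realization.
Since $\mu_j$ determines $q_j$ in terms of $p_1,\ldots,p_d$, a congruence class is determined by $B$.
An invertible symmetric matrix $B$ occurs for $\cG_d$ if and only if
\[
\diag B=g\qquad\text{and}\qquad\mu_j^\top B^{-1}\mu_j=\nu_j\quad(1\leq j\leq m).
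\]
For $\cH_d$, the last equation is replaced by $B_{12}=t$.

Let $S$ be the space of symmetric $d\times d$ matrices, so that $\dim S=m+d$.
We fix general $g$, $\mu_1,\ldots,\mu_{m-1}$ and $\nu:=(\nu_1,\ldots,\nu_{m-1})$, in this order, and define the linear map
\[
\pi\colon S\to\C^{m-1},\qquad \pi(K):=(\mu_j^\top K\mu_j)_{j<m}.
\]
We apply the following two principles to finitely many varieties $Y$, none of which depends on the $\mu_j$ or on $\nu$.
\begin{enumerate}[topsep=0mm,itemsep=0mm,label=T\arabic*.,ref=T\arabic*]
\item\label{T1}
Let $Y\to S$ be a morphism.
If $\dim Y<m-1$, then its image misses $\pi^{-1}(\nu)$.
If $Y$ is smooth, then $\nu$ is a regular value of the composition $Y\to\C^{m-1}$.
\item\label{T2}
Let $Y\to\PP(S)$ be a morphism.
If $\dim Y<m-1$, then its image misses $\PP(\ker\pi)$.
\end{enumerate}
Principle \ref{T1} is generic smoothness.
For \ref{T2}, observe that $\mu^\top K\mu\neq0$ if $K\neq0$ and $\mu$ is general.
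Thus each of the $m-1$ equations lowers the dimension.

By \ref{T1}, the invertible $B\in S$ with $\diag B=g$ and $\pi(B^{-1})=\nu$ form a smooth curve, which may be disconnected.
Let $C$ be its smooth projective model.
We regard $B$ and $K:=B^{-1}$ as matrices of rational functions on $C$.
For $P\in C$, let $k_P\geq0$ be the largest pole order of an entry of $K$.
A general fiber of a function on $C$ has as many points as the function has poles.
Applying this to $\mu_m^\top K\mu_m$ for general $\mu_m$, and to $B_{12}$, we obtain
\begin{equation}
\label{eqn:poles}
\cc_d(\cG_d)=\sum_{P\in C}k_P,\qquad
\cc_d(\cH_d)=\sum_{P\in C}\max(0,-\ord_PB_{12}).
\end{equation}

\subsection{Points at infinity}

Consider the variety
\[
D:=\{(K,[A])\in S\times\PP(S):KA=0,\ \diag A=0\}.
\]
We call a pair in $D$ \emph{ordinary} if $\rank K+\rank A=d$, no row of $A$ vanishes, and $A_{12}\neq0$ in case $\rank A\geq3$.

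\begin{lemma}
\label{lem:pairs}
The following hold.
\begin{enumerate}[topsep=0mm,itemsep=0mm,label=(\alph*)]
\item Every pair in $D$ with $\pi(K)=\nu$ is ordinary and satisfies $2\leq\rank A\leq\rho$.
\item Every non-zero $K\in\ker\pi$ has rank at least $d-\rho$ and belongs to no pair in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A symmetric matrix of rank $r$ has the form $A=XX^\top$, where $X$ is a $d\times r$ matrix of rank $r$ that is unique up to $\operatorname{O}_r(\C)$.
The diagonal of $A$ vanishes if and only if the rows of $X$ are isotropic.
This excludes $r=1$.
Given $A$, the solutions of $KA=0$ form a vector space of dimension $\binom{d-r+1}{2}$, whose general element has rank $d-r$.
So the pairs with $\rank A=r\geq2$ form a variety of pure dimension
\[
d(r-1)-\binom r2-1+\binom{d-r+1}{2}=m-1.
\]
On each of its components, the rows of a general $X$ are non-zero.
For $r\geq3$ the isotropic cone is irreducible, and two general isotropic vectors are not orthogonal.
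Hence the pairs that are not ordinary form a set of dimension at most $m-2$.
The pairs with $K\neq0$, taken up to scaling of $K$, also have dimension at most $m-2$.
Finally, the matrices of corank greater than $\rho$ have codimension $\binom{\rho+2}{2}\geq d+2$ in $S$, and thus dimension at most $m-2$.
Both assertions now follow from \ref{T1} and \ref{T2}.
\end{proof}

\begin{lemma}
\label{lem:K}
If $k_P>0$, then $B$ has no pole at $P$ and $\ord_P\det B\geq(d-\rho)\,k_P$.
\end{lemma}

\begin{proof}
Since $\pi(K)$ is constant on $C$, the leading Laurent coefficient $K_0$ of $K$ at $P$ lies in $\ker\pi$.
If $B$ had a pole with leading coefficient $A$, then $KB=I$ and $\diag B=g$ would give $(K_0,[A])\in D$.
This contradicts Lemma~\ref{lem:pairs}(b).

Thus the Smith normal form of $B$ over the local ring of $P$ has exponents $b_1,\ldots,b_d\geq0$.
Their maximum is $k_P$, and it is attained $\rank K_0\geq d-\rho$ times.
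Their sum is $\ord_P\det B$.
\end{proof}

\begin{lemma}
\label{lem:B}
All poles of $B$ are simple.
Sending a pole $P$ with leading coefficient $A$ to $(K(P),[A])$ is a bijection onto the set of pairs in $D$ with $\pi(K)=\nu$.
\end{lemma}

\begin{proof}
Consider
\[
W:=\{(K,[A:\tau])\in S\times\PP(S\oplus\C):KA=\tau I,\ \diag A=\tau g\}.
\]
Its subset $\tau=0$ is $D$.
Its subset $\tau\neq0$ parametrizes the invertible matrices $B=A/\tau$ with diagonal $g$.
By Lemma~\ref{lem:K}, each pole of $B$ maps to a pair in $D$ with $\pi(K)=\nu$.
By Lemma~\ref{lem:pairs}(a), all such pairs are ordinary.

\textbf{Claim.} \emph{At an ordinary pair, $W$ is smooth of dimension $m$, and $\tau$ is part of a local coordinate system.}

We first ignore the equations $\diag A=\tau g$.
Let $r$ be the rank of $A$ at the given pair.
After a change of basis, we may write nearby matrices in blocks of sizes $r$ and $d-r$, so that the upper left block $A'$ of $A$ and the lower right block $K''$ of $K$ are invertible.
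There is a unique factorization
\[
K=R^\top\begin{pmatrix}K'&0\\0&K''\end{pmatrix}R,
\qquad R=\begin{pmatrix}I&0\\L&I\end{pmatrix}.
\]
The equation $KA=\tau I$ is equivalent to
\[
RAR^\top=\begin{pmatrix}A'&0\\0&\tau(K'')^{-1}\end{pmatrix}
\qquad\text{and}\qquad K'=\tau(A')^{-1}.
\]
Thus $L$, $K''$ and $[A':\tau]$ are free parameters, and they number $m+d$.
For $\tau=0$, the parameters $L$ and $A'$ are local coordinates on the manifold of symmetric matrices of rank $r$.
On this manifold, the diagonal in the original basis is a submersion at $A=XX^\top$, because its entries are the squared norms of the non-zero rows of $X$.
So the $d$ remaining equations have independent differentials, even after restriction to $\tau=0$.
This proves the claim.

The claim shows that the ordinary pairs form a smooth variety of dimension $m-1$.
By \ref{T1}, the functions $(\pi(K),\tau)$ are local coordinates on $W$ at each ordinary pair over $\nu$.
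Hence the curve $\pi(K)=\nu$ has exactly one branch through this pair, with local parameter $\tau$.
On this branch $B=A/\tau$ has a simple pole.
\end{proof}

Let $n_r$ be the number of poles of $B$ whose leading coefficient has rank $r$.
For $r\geq3$, each of them is a pole of $B_{12}$ by Lemma~\ref{lem:pairs}(a).
Rank two needs a separate argument.

\begin{lemma}
\label{lem:half}
At least half of the $n_2$ poles of rank two are poles of $B_{12}$.
\end{lemma}

\begin{proof}
At such a pole we write $A=uv^\top+vu^\top$, where $[u]\neq[v]$ are unique up to order.
The diagonal of $A$ vanishes and no row does.
So for each $i$, exactly one of $u_i$ and $v_i$ is zero.
We have $A_{12}\neq0$ if and only if the set $\{i:u_i=0\}$ contains exactly one of the indices $1$ and $2$.

Let $T\subset\PP(S\oplus\C)\times\PP^{d-1}\times\PP^{d-1}$ be the closure of
\[
T^\circ:=\{([K:\kappa],[u],[v]):[u]\neq[v],\ Ku=Kv=0\}.
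\]
The set $T^\circ$ is a projective bundle over the complement of the diagonal in $\PP^{d-1}\times\PP^{d-1}$.
Therefore $T$ is irreducible of dimension $2(d-1)+\binom{d-1}{2}=m+d-1$.
We denote the hyperplane classes of the three factors by $\ell$, $a$ and $b$.

For $J\subset\{1,\ldots,d\}$ we intersect $T$ with the $m+d-1$ divisors
\[
\pi(K)=\kappa\nu,\qquad u_i=0\quad(i\in J),\qquad v_i=0\quad(i\notin J).
\]
Every solution has $[u]\neq[v]$, so it lies in $T^\circ$.
It has $\kappa\neq0$ by Lemma~\ref{lem:pairs}(b).
The coordinate hyperplanes cut the bundle $T^\circ$ transversally, and then \ref{T1} shows that the whole intersection is transversal.
Thus it consists of $\ell^{m-1}a^{|J|}b^{d-|J|}$ points.

By Lemma~\ref{lem:B}, the solutions for all $J$ together list each pole of rank two twice, once for each order of $u$ and $v$.
Put $\eta:=\ell^{m-1}(a+b)^{d-2}$.
Summing over $J$, we find that
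\[
ab\,\eta\ \text{ poles have }A_{12}\neq0,
\qquad
\tfrac12(a^2+b^2)\,\eta\ \text{ poles have }A_{12}=0.
\]
Exchanging $u$ and $v$ shows that $a^2\eta=b^2\eta$.
The Hodge index inequality for nef classes on an irreducible projective variety \cite[Section~1.6]{Laz} states that $(ab\,\eta)^2\geq(a^2\eta)(b^2\eta)$.
Hence $ab\,\eta\geq a^2\eta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
At a simple pole of $B$ whose leading coefficient has rank $r$, the function $\det B$ has a pole of order at most $r$.
It has no other poles, and it does not vanish identically on any component of $C$.
We compare its zeros and poles by means of Lemmas~\ref{lem:K} and~\ref{lem:B}, and then apply Lemma~\ref{lem:half} and \eqref{eqn:poles}:
\begin{align*}
(d-\rho)\cc_d(\cG_d)
&\leq\sum_{r=2}^{\rho}r\,n_r
\leq\max(4,\rho)\Bigl(\tfrac12n_2+\sum_{r=3}^{\rho}n_r\Bigr)\\
&\leq\max(4,\rho)\cc_d(\cH_d).
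\end{align*}
For $8\leq d\leq13$ we have $\rho\leq4$ and $d-\rho\geq5$.
For $d\geq14$ we have $\rho\geq5$, so that $d+1\geq3\rho$ and $d-\rho>\rho$.
The asymptotic statement holds because $\rho\sim\sqrt{2d}$.
\end{proof}

\end{document}
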